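# Eigenvalue collisions under volatility uncertainty: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mi, Song and Yang proved that the eigenvalues of a generalized Wishart process driven by a $G$-Brownian matrix do not collide when the volatility uncertainty is scalar. We replace this sufficient condition by a necessary and sufficient one, for every uniformly elliptic $G$ and every dimension, at all spectral levels where the diffusion coefficient is nonzero. The non-colliding models form two families. In the first, the covariance of the traceless symmetric part of the noise is known up to a scalar. In the second, the covariances are algebraic curvature tensors, which allows $N^2(N^2-1)/12$ uncertain parameters. Any amount of independent entrywise uncertainty produces collisions. For entrywise uncertainty we also determine the high-dimensional spectral limits that replace the semicircle law.

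## 1. Introduction

### 1.1 Setting

Fix $N\ge2$. For matrices write $A\cdot A'=\operatorname{tr}(A^\top A')$ and $|A|^2=A\cdot A$, and let $E_{ij}$ be the matrix units. Let $\mathbb S_N$ be the real symmetric matrices, $\mathbb S_N^\circ$ the traceless ones, and $A^\circ$ the traceless part of $A$. A quadratic form and its polarization are denoted by the same letter.

A uniformly elliptic $G$-Brownian $N\times N$ matrix $B$ is specified by a nonempty compact convex set $\Gamma$ of positive definite quadratic forms on $\mathbb R^{N\times N}$. Let $\mathcal P$ be the set of laws under which $B$ is a continuous martingale with $B_0=0$ and
$$d\langle A\cdot B\rangle_t=\gamma_t(A)\,dt\quad\text{for all }A,\qquad \gamma_t\in\Gamma .$$
The $G$-expectation is $\hat{\mathbb E}=\sup_{P\in\mathcal P}\mathbb E_P$ [3, 4], and the capacity is $c=\sup_{P\in\mathcal P}P$. "Quasi-surely" (q.s.) means almost surely under every $P\in\mathcal P$. Every law that we construct is that of $\int\gamma_t^{1/2}dW_t$, with $\gamma$ adapted to the Brownian motion $W$. Our results therefore also hold for the representing family used in [1].

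The generalized $G$-Wishart process solves
$$dX_t=g(X_t)\,dB_t\,h(X_t)+h(X_t)\,dB_t^\top g(X_t)+b(X_t)\,d\langle B^{11}\rangle_t ,\tag{1}$$
where $X_0\in\mathbb S_N$ is deterministic and $g,h,b$ act on the spectrum. We assume throughout that **$g,h$ are continuous and $g^2,h^2,b$ are locally Lipschitz**. As in [1], we take a solution as given: a continuous adapted process that satisfies (1) under each $P\in\mathcal P$. Put
$$J=\{x\in\mathbb R: g(x)h(x)\neq0\}.$$
The functions $g,h$ are locally Lipschitz on $J$. The *Dyson case* is $X=X_0+(B+B^\top)/\sqrt{2N}$, for which $J=\mathbb R$.

Two uncertainty sets are singled out in [1], as Assumptions 1 and 1′. For $0<\underline\sigma\le\overline\sigma$ they are
$$\Gamma_{\rm sc}=\{A\mapsto s|A|^2:\ \underline\sigma^2\le s\le\overline\sigma^2\},\qquad 
\Gamma_{\rm ent}=\Big\{A\mapsto\sum_{i,j}s_{ij}A_{ij}^2:\ \underline\sigma^2\le s_{ij}\le\overline\sigma^2\Big\}.$$

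### 1.2 Previous results

For standard Brownian noise, Graczyk and Małecki [2] proved non-collision from a simple initial spectrum. They assumed that $g^2,h^2,b$ are Lipschitz and that $g^2h^2$ is convex or $C^{1,1}$.

Li, Mi, Song and Yang [1, Theorem 1.1] proved the same statement for $\Gamma_{\rm sc}$, where $B$ is a time-changed Brownian matrix. They also gave one colliding example, with $N=2$ and uncertain correlations [1, §3.2]. For $\Gamma_{\rm ent}$ they showed that orthogonal invariance can fail, but did not decide whether collisions occur. Their high-dimensional limits [1, §1.2] all concern $\Gamma_{\rm sc}$.

To my knowledge these are the strongest previous results on these questions for (1).

### 1.3 New results

For a two-dimensional subspace $\Pi\subset\mathbb R^N$, let $\mathbb S^\circ(\Pi)$ be the space of traceless symmetric matrices with range in $\Pi$. If $u,v$ is an orthonormal basis of $\Pi$, then $uu^\top-vv^\top$ and $uv^\top+vu^\top$ form an orthogonal basis of $\mathbb S^\circ(\Pi)$, and they have equal norms. Our criterion is:

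> **(★)** For every plane $\Pi$, the restrictions of the forms $\gamma\in\Gamma$ to $\mathbb S^\circ(\Pi)$ are proportional to one another.

**Theorem 1.**

**(a)** If (★) holds, then for any $X_0$, q.s., for all $t>0$, every eigenvalue of $X_t$ that lies in $J$ is simple.

**(b)** Suppose (★) fails and the spectrum of $X_0$ lies in an interval contained in $J$. Then for every $T>0$,
$$c\big(X_t\text{ has a multiple eigenvalue in }J\text{ for some }t\in(0,T]\big)>0 .$$
In the Dyson case there is a $P\in\mathcal P$ under which a collision occurs almost surely.

**(c)** If $\Gamma=\Gamma_{\rm sc}$ and $X_0$ has simple spectrum, then q.s. the whole spectrum is simple at all times, including at zeros of $gh$.

Thus, when $gh$ has no zeros, quasi-sure non-collision is equivalent to (★), whatever $g,h,b$ and $X_0$ are. Part (c) contains the non-collision theorems of [1, 2] for (1) and removes their convexity or $C^{1,1}$ hypothesis.

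The sets satisfying (★) can be listed. An *algebraic curvature tensor* is a 4-tensor with $R_{ijkl}=-R_{jikl}=R_{klij}$ and $R_{ijkl}+R_{jkil}+R_{kijl}=0$. These tensors form a space of dimension $N^2(N^2-1)/12$. Set
$$Q_R(A)=-\sum_{i,j,k,l}R_{ijkl}A_{ik}A_{jl}.$$

**Theorem 2.** Condition (★) holds if and only if at least one of the following holds.

* **(S)** The restrictions of the forms $\gamma\in\Gamma$ to $\mathbb S_N^\circ$ are proportional to one another.
* **(C)** Each $\gamma\in\Gamma$ agrees on $\mathbb S_N^\circ$ with $Q_R$ for some algebraic curvature tensor $R$.

The map $R\mapsto Q_R|_{\mathbb S_N^\circ}$ is injective, and its range contains $|\cdot|^2$.

**Example: entrywise uncertainty.** For $\gamma\in\Gamma_{\rm ent}$,
$$\frac{\gamma(E_{11}-E_{22})}{\gamma(E_{12}+E_{21})}=\frac{s_{11}+s_{22}}{s_{12}+s_{21}}.$$
So (★) fails, and collisions occur, for every $N\ge2$ and every $\underline\sigma<\overline\sigma$. Uncertainty in the variance of a single entry is already enough.

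**Example: an uncertain covariance matrix.** Let the rows of $B$ be uncorrelated, with a common covariance $C$ ranging over any compact convex set of positive definite matrices. Then $\gamma(A)=\operatorname{tr}(ACA^\top)$. For $A\in\mathbb S^\circ(\Pi)$, the matrix $A^2$ is $\frac12|A|^2$ times the projection onto $\Pi$. So (★) holds, however large the uncertainty in $C$ is.

For the $G$-Wishart process the zero of $gh$ is never reached if the drift is large enough. Write $\|\gamma\|=\max_{|A|=1}\gamma(A)$.

**Corollary 3.** Let $g(x)=\sqrt{|x|}$, $h=1$, $b=\alpha$, and let $X_0$ be positive definite. Suppose $\alpha\ge(N+1)\max_{\gamma\in\Gamma}\|\gamma\|/\gamma(E_{11})$. Then q.s. $X$ stays positive definite. Its spectrum is q.s. simple for all $t>0$ if and only if (★) holds.

For $\Gamma_{\rm sc}$ the hypothesis is the condition $\alpha\ge N+1$ of [1].

We turn to high dimensions. Let $A\in\mathbb S_N$, and let $S\in\mathbb S_N$ have nonnegative entries. For $\operatorname{Im}z>0$, the Dyson equation
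$$m_i=\big[(A-z-\operatorname{diag}(Sm))^{-1}\big]_{ii},\qquad \operatorname{Im}m_i>0,\quad 1\le i\le N,\tag{2}$$
has a unique solution. Moreover, $\frac1N\sum_i m_i(z)=\int(x-z)^{-1}\rho[A,S](dx)$ for a probability measure $\rho[A,S]$ supported in $\{|x|\le\|A\|+2(\max_i\sum_jS_{ij})^{1/2}\}$. See [5] and [6, Proposition 2.1]. We metrize weak convergence of probability measures by
$$\mathsf d(\mu,\nu)=\max_{|z-2i|\le1}\Big|\int\frac{(\mu-\nu)(dx)}{x-z}\Big|.$$

**Theorem 4.** Let $X=X_0+M$, where $X_0\in\mathbb S_N$ is deterministic and $M$ is a continuous $\mathbb S_N$-valued martingale with $M_0=0$ and
$$d\langle M_{ij},M_{kl}\rangle_t=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,v_{ij}(t)\,dt,\qquad 0\le v_{ij}=v_{ji}\le K/N .$$
The $v_{ij}$ are otherwise arbitrary progressively measurable processes. Let $S_t=\int_0^tv(u)\,du$, and let $L_N(t)$ be the empirical spectral measure of $X_t$. Then, with $C=C(K,T)$,
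$$P\Big(\sup_{t\le T}\mathsf d\big(L_N(t),\rho[X_0,S_t]\big)>C\sqrt{\tfrac{\log N}{N}}\Big)\le e^{-N}.$$

For deterministic variances such limits are well known; see [6, 7]. Here $S_t$ is random and may depend on the matrix path in any adapted way.

In the Dyson case with $\Gamma_{\rm ent}$, the theorem applies under every $P\in\mathcal P$, with $(S_t)_{ij}=(\langle B^{ij}\rangle_t+\langle B^{ji}\rangle_t)/(2N)$. So the bound holds in capacity. For $\Gamma_{\rm sc}$, (2) reduces to the equation for free convolution with the semicircle law of variance $\langle B^{11}\rangle_t$, which is the limit found in [1]. Singular values of a $p\times N$ $G$-Brownian matrix $Y$ with entrywise uncertainty and $p=O(N)$ are covered by taking $X=N^{-1/2}\left(\begin{smallmatrix}0&Y\\Y^\top&0\end{smallmatrix}\right)$.

**Corollary 5.** Consider the Dyson case with $X_0=0$ and $\Gamma=\Gamma_{\rm ent}$, and fix $t>0$. Let $\mathcal R_t$ be the weak closure of
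$$\{\rho[0,S]:\ n\ge1,\ S\in\mathbb S_n,\ t\underline\sigma^2\le nS_{ij}\le t\overline\sigma^2\}.$$
For every bounded weakly continuous function $\Phi$ of a probability measure,
$$\lim_{N\to\infty}\hat{\mathbb E}[\Phi(L_N(t))]=\max_{\rho\in\mathcal R_t}\Phi(\rho).$$
If $\underline\sigma<\overline\sigma$, then $\mathcal R_t$ contains laws that are not semicircular.

**Scope.** For $\Gamma\ne\Gamma_{\rm sc}$ we do not classify collisions located exactly at a zero of $gh$. Theorem 4 concerns additive noise, not general $g,h$.

Below, the *rate* of an Itô process means the time derivative of its quadratic variation. In Sections 2–5, constants may depend on $N$, $\Gamma$, the coefficients and the localization.

## 2. Proof of Theorem 2

Call a quadratic form $Q$ on $\mathbb S_N^\circ$ *round* if its restriction to each $\mathbb S^\circ(\Pi)$ is a multiple of $|\cdot|^2$. Extend $Q$ complex-bilinearly and define
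$$q_Q(w)=Q(ww^\top),\qquad w\in\mathcal N:=\{w\in\mathbb C^N\setminus\{0\}:w^\top w=0\}.$$
Every $w\in\mathcal N$ equals $r(u+iv)$ with $r>0$ and $u,v$ orthonormal. With $D=uu^\top-vv^\top$ and $F=uv^\top+vu^\top$,
$$q_Q(w)=r^4\big(Q(D)-Q(F)+2iQ(D,F)\big).\tag{3}$$
Hence $Q$ is round if and only if $q_Q\equiv0$.

**Step 1: (★) holds if and only if (S) holds or every $\gamma\in\Gamma$ is round.**

The "if" direction is clear. For $N=2$, (★) is the same as (S). So let $N\ge3$, assume (★), and suppose that some $\gamma_0\in\Gamma$ is not round. The cone $\mathcal N$ is a complex manifold. It is connected, because $SO(N)$ acts transitively on orthonormal pairs.

Fix $\gamma\in\Gamma$. By (★) and (3), the holomorphic function $q_\gamma/q_{\gamma_0}$ is real wherever $q_{\gamma_0}\neq0$. It therefore equals a real constant $\kappa$ on some open set. The identity theorem gives $q_\gamma=\kappa q_{\gamma_0}$ on all of $\mathcal N$.

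The set $\{q_{\gamma_0}\ne0\}$ is dense, so the proportionality factor in (★) equals $\kappa$ for a dense set of planes. By continuity, $Q=\gamma-\kappa\gamma_0$ vanishes on every $\mathbb S^\circ(\Pi)$.

Let $A\in\mathbb S_N^\circ$ have orthonormal eigenvectors $u_i$. Then $A$ lies in the span of the matrices $D_i=u_iu_i^\top-u_Nu_N^\top$. We have $Q(D_i)=Q(D_i-D_j)=0$, so $Q(D_i,D_j)=0$ for all $i,j$. Thus $Q(A)=0$, and (S) holds.

**Step 2: the round forms are exactly the $Q_R$.**

If $A=\sum a_iu_iu_i^\top$ with $u_i$ orthonormal, then
$$Q_R(A)=-\sum_{i,j}a_ia_jR(u_i,u_j,u_i,u_j).\tag{4}$$
On $\mathbb S^\circ(\Pi)$ this equals $R(u,v,u,v)|A|^2$. So $Q_R$ is round, and the factor is the sectional curvature of $\Pi$. Sectional curvatures determine $R$, which gives injectivity.

Conversely, let $Q$ be round. The real quartic $x\mapsto Q((xx^\top)^\circ)$ vanishes on $\mathcal N$. Since $x^\top x$ is square-free, the quartic equals $(x^\top x)(x^\top Cx)$ for some $C\in\mathbb S_N$. The form
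$$Q'(A)=Q(A^\circ)-\operatorname{tr}A\,\operatorname{tr}(CA)$$
on $\mathbb S_N$ agrees with $Q$ on $\mathbb S_N^\circ$ and vanishes on every $xx^\top$. Write $x\odot y=\frac12(xy^\top+yx^\top)$. The coefficient of $t^2$ in $Q'((x+ty)(x+ty)^\top)=0$ gives
$$2Q'(x\odot y)=-Q'(xx^\top,yy^\top).$$
Define
$$R(x,y,z,w)=\tfrac23\big[Q'(x\odot w,y\odot z)-Q'(x\odot z,y\odot w)\big].$$
The curvature identities follow directly from the symmetry of $\odot$ and of $Q'$. Also $R(x,y,x,y)=-Q'(xx^\top,yy^\top)$, so (4) gives $Q_R=Q'$. Finally, $|\cdot|^2$ is round, so it lies in the range. ∎

The next inequality will exclude collisions of every multiplicity.

**Lemma 6.** If $Q$ is a nonnegative round form on $\mathbb S_k^\circ$, $k\ge2$, then $(1+\frac k2)\,Q(A)\le|A|^2\operatorname{tr}Q$ for all $A\in\mathbb S_k^\circ$.

*Proof.* Work in an eigenbasis of $A$, and let $\mathcal D$ be the space of traceless diagonal matrices. For $i<j$ put $D_{ij}=(E_{ii}-E_{jj})/\sqrt2$ and $F_{ij}=(E_{ij}+E_{ji})/\sqrt2$.

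For $H\in\mathcal D$ we have $\sum_{i<j}(D_{ij}\cdot H)^2=\frac k2|H|^2$. Hence $\sum_{i<j}Q(D_{ij})=\frac k2\operatorname{tr}(Q|_{\mathcal D})$. The $F_{ij}$ form an orthonormal basis of $\mathcal D^\perp$, and $Q(F_{ij})=Q(D_{ij})$ by roundness. Therefore $\operatorname{tr}Q=(1+\frac k2)\operatorname{tr}(Q|_{\mathcal D})$. Since $A\in\mathcal D$ and $Q\ge0$, we have $Q(A)\le|A|^2\operatorname{tr}(Q|_{\mathcal D})$. ∎

## 3. Two local lemmas

The first lemma is a variant of McKean's argument [8].

**Lemma 7.** Let $s$ be a fixed time and $\zeta\ge s$ a bounded stopping time. Let $V\ge0$ be bounded, continuous and adapted on $[s,\zeta]$. Suppose that before $\zeta$, and before the first zero of $V$, the process $\log V$ is an Itô process whose drift $\beta$ and rate $q$ satisfy
$$\beta\ge-C(1+\sqrt V\,q)$$
for a constant $C\ge0$. Then, almost surely on $\{V_s>0\}$, $V$ has no zero in $[s,\zeta]$.

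*Proof.* Choose $\psi$ with $\psi'(x)=\exp(4Ce^{x/2})$. Then $\psi''=2Ce^{x/2}\psi'$ and $\psi(-\infty)=-\infty$. The drift of $\psi(\log V)$ is
$$\psi'(\log V)\,(\beta+C\sqrt V q)\ge-C_1 .$$
Work on $\{V_s>\varepsilon\}$, and let $\tau_n$ be the first time that $V\le1/n$, where $1/n<\varepsilon$. The process $\psi(\log V_t)+C_1t$, stopped at $\zeta\wedge\tau_n$, is a bounded submartingale. Its upper bound does not depend on $n$, nor does the lower bound on its initial value. Hence
$$P(V_s>\varepsilon,\ \tau_n\le\zeta)=O(1/|\psi(-\log n)|)\to0 .$$
Now let $\varepsilon\downarrow0$. ∎

Next we isolate a cluster of eigenvalues. Let $x_*\in\mathbb S_N$ have an eigenvalue $\mu\in J$ of multiplicity $k\geq2$. Choose a bounded open interval $I_*\ni\mu$ whose closure lies in $J$ and contains no other eigenvalue of $x_*$.

For $x$ in a small open ball $O$ around $x_*$, exactly $k$ eigenvalues lie in $I_*$, and their spectral projection is smooth in $x$. Apply this projection to a basis of the $\mu$-eigenspace of $x_*$ and orthonormalize. This gives a smooth $N\times k$ matrix $U(x)$ whose columns are an orthonormal basis of the spectral subspace. Set
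$$Y=U^\top xU,\qquad y=\tfrac1k\operatorname{tr}Y,\qquad Z=Y^\circ\in\mathbb S_k^\circ .$$
Then $Z(x)=0$ exactly when the $k$ eigenvalues coincide.

**Lemma 8.** Let $O$ be small enough. While $X_t\in O$, the process $Z(X_t)$ has bounded drift. For $A\in\mathbb S_k^\circ$, the rate of $A\cdot Z(X_t)$ is $a(X_t,\gamma_t)(A)$, where the form $a(x,\gamma)$ is continuous in $x$, linear in $\gamma$, and uniformly positive definite on $O\times\Gamma$. Moreover,
$$a(x,\gamma)(A)=4g(y)^2h(y)^2\,\gamma(UAU^\top)+O(|Z|\,|A|^2).\tag{5}$$

*Proof.* The drift is bounded by Itô's formula. For $H\in\mathbb S_N$, the matrix $\Omega=U^\top DU(x)[H]$ is antisymmetric. Since $xU=UY$,
$$DY(x)[H]=U^\top HU+Y\Omega-\Omega Y=U^\top HU+O(|Z||H|).$$
Take $H=g(x)\xi h(x)+h(x)\xi^\top g(x)$ with $\xi\in\mathbb R^{N\times N}$. Since $g$ is Lipschitz on $I_*$, we have $g(x)U=Ug(Y)=g(y)U+O(|Z|)$, and likewise for $h$. Therefore
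$$A\cdot DZ(x)[H]=2g(y)h(y)\,(UAU^\top)\cdot\xi+O(|Z||A||\xi|).$$
The rate is $\gamma$ evaluated at the matrix that represents this linear functional of $\xi$. This gives (5), continuity and linearity. Positivity follows after shrinking $O$, because $g(\mu)h(\mu)\ne0$ and $Z(x_*)=0$. ∎

## 4. Non-collision

Fix $P\in\mathcal P$ throughout this section.

### Proof of Theorem 1(a)

Fix $k\ge2$. Consider the pairs $(x,\mu)$ in which $\mu\in J$ is an eigenvalue of $x$ of multiplicity exactly $k$. Countably many of the sets $O\times I_*$ of Section 3 cover these pairs, and $Z(x)=0$ for each such pair in $O\times I_*$. So it suffices to show, for one sufficiently small ball $O$, that almost surely
$$\text{there is no }t>0\text{ with }X_t\in O\text{ and }Z(X_t)=0.\tag{6}$$

We first define a smooth function $\tilde Z$, with $|\tilde Z|$ comparable to $|Z|$, such that the rate form $\tilde a_t$ of $\tilde Z(X_t)$ satisfies
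$$\tilde a_t=Q_t+O(|\tilde Z|),\qquad 2Q_t(A)\le|A|^2\operatorname{tr}Q_t\quad\text{for all }A\in\mathbb S_k^\circ.\tag{7}$$
By Theorem 2 there are two cases.

*Case (C).* Take $\tilde Z=Z$. The form $A\mapsto\gamma_t(UAU^\top)$ is round on $\mathbb S_k^\circ$. So (7) follows from (5) and Lemma 6.

*Case (S).* Fix $\gamma_0\in\Gamma$. Define a positive self-adjoint operator $\Lambda(x)$ on $\mathbb S_k^\circ$ by $A\cdot\Lambda(x)A=\gamma_0(UAU^\top)$, and put $\tilde Z=\Lambda^{-1/2}Z$. Then $D\tilde Z=\Lambda^{-1/2}DZ+O(|Z|)$. By (5) and (S), the leading term $Q_t$ is a positive multiple of $|\cdot|^2$. Since $\dim\mathbb S_k^\circ\ge2$, (7) holds.

In both cases, after shrinking $O$, the form $\tilde a_t$ is uniformly positive definite and $\tilde Z(X_t)$ has bounded drift. Put $V=|\tilde Z(X_t)|^2$. By Itô's formula and (7), the drift and rate of $\log V$ satisfy
$$\beta=\frac{\operatorname{tr}\tilde a_t}{V}-\frac{2\tilde a_t(\tilde Z)}{V^2}+O(V^{-1/2})\ge-\frac{C}{\sqrt V},\qquad q=\frac{4\tilde a_t(\tilde Z)}{V^2}\ge\frac{c_0}V,$$
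with $c_0>0$. So Lemma 7 applies. Almost surely, for every rational $s$ with $X_s\in O$ and $Z(X_s)\neq0$, the process $Z(X)$ does not vanish between $s$ and the next exit from $O$.

Suppose now that $t>0$, $X_t\in O$ and $Z(X_t)=0$. Then $Z(X_s)=0$ for all rational $s<t$ close to $t$. Thus $Z(X)$ vanishes on an interval. This is impossible, because its quadratic variation is strictly increasing there by Lemma 8. This proves (6). ∎

### Proof of Theorem 1(c)

Let $\tau>0$ be the first collision time. Write $\lambda_1<\dots<\lambda_N$ for the eigenvalues before $\tau$, $u_i$ for unit eigenvectors, and $g_i=g(\lambda_i)$, $h_i=h(\lambda_i)$. Itô's formula and the standard second-order perturbation formula give, for any $\Gamma$,
$$d\lambda_i=2g_ih_i\,u_i^\top dB\,u_i+b(\lambda_i)\gamma_t(E_{11})\,dt+\sum_{j\ne i}\frac{\gamma_t(g_ih_j\,u_iu_j^\top+g_jh_i\,u_ju_i^\top)}{\lambda_i-\lambda_j}\,dt .$$
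Now let $\gamma_t=\kappa_t|\cdot|^2$, and put $f_i=g_i^2h_i^2$ and $H(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x)$. The martingale parts of the $\lambda_i$ are orthogonal, with rates $4\kappa_tf_i$. The numerators in the sum equal $\kappa_tH(\lambda_i,\lambda_j)$.

On $\{\tau<\infty\}$, some maximal block $I$ of $k\ge2$ consecutive eigenvalues merges at time $\tau$. There are then a rational $s<\tau$ and an integer $n>\tau$ such that, on $[s,\tau]$,
$$\max_l|\lambda_l|<n,\qquad|\lambda_i-\lambda_l|>1/n\quad(i\in I,\ l\notin I).\tag{8}$$
There are countably many triples $(I,s,n)$. Fix one and work on $\{s<\tau\}$. Let $\zeta$ be the minimum of $\tau$, $n$ and the first time after $s$ at which (8) fails. Put
$$y_i=\lambda_i-\frac1k\sum_{j\in I}\lambda_j,\qquad V=\sum_{i\in I}y_i^2,\qquad F=\sum_{i\in I}f_i .$$
The drift of $V$, divided by $\kappa_t$, is
$$2\sum_{i\in I}y_i\phi_t(\lambda_i)+2\sum_{i<j\text{ in }I}H(\lambda_i,\lambda_j)+4\big(1-\tfrac1k\big)F,\qquad \phi_t(x)=b(x)+\sum_{l\notin I}\frac{H(x,\lambda_l)}{x-\lambda_l}.$$
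By (8), $\phi_t$ is uniformly Lipschitz on the convex hull of the block. Since $\sum y_i=0$, the first sum is $O(V)$. Also
$$H(\lambda_i,\lambda_j)=f_i+f_j-(g_i^2-g_j^2)(h_i^2-h_j^2)=f_i+f_j+O(V),$$
so the second term is $2(k-1)F+O(V)$.

The relation $\sum y_i=0$ and the Cauchy–Schwarz inequality give $y_i^2\le(1-\frac1k)V$. So the rate of $V$ is
$$16\kappa_t\sum_{i\in I} y_i^2f_i\le16\kappa_t\big(1-\tfrac1k\big)VF.$$
The drift of $\log V$ is therefore at least
$$\kappa_t\Big[2(k-1)-4\big(1-\tfrac1k\big)\Big]\frac FV-C=\frac{2\kappa_t(k-1)(k-2)}{k}\,\frac FV-C\ge-C .$$
By Lemma 7, $V$ does not vanish on $[s,\zeta]$. Hence $\tau=\infty$ almost surely. ∎

## 5. Collisions

A planar elliptic operator whose coefficients are discontinuous at a point can make that point non-polar. This goes back to Gilbarg and Serrin [9], and it underlies the example in [1]. We show that mixtures of any two non-proportional covariances are enough.

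### Proof of Theorem 1(b)

**Step 1: a planar barrier.** In polar coordinates $(r,\theta)$ on $\mathbb R^2$, set
$$L_\varepsilon=\Delta+\varepsilon\cos2\theta\,(\partial_1^2-\partial_2^2),\qquad w=\log r-\frac\varepsilon{16}\cos4\theta .$$
We have $(\partial_1^2-\partial_2^2)\log r=-2r^{-2}\cos2\theta$ and $\Delta w=\varepsilon r^{-2}\cos4\theta$. Hence
$$r^2L_\varepsilon w=\varepsilon\cos4\theta-2\varepsilon\cos^22\theta+O(\varepsilon^2)=-\varepsilon+O(\varepsilon^2).$$
Also $|\nabla w|=O(1/r)$. So for each small $\varepsilon>0$ there are $\nu\in(0,1)$ and $c_1>0$ such that $u=e^{\nu w}$ satisfies
$$L_\varepsilon u=\nu u\big(L_\varepsilon w+O(\nu r^{-2})\big)\le-c_1r^{\nu-2}.\tag{9}$$
The function $u$ is smooth and positive away from the origin and is homogeneous of degree $\nu$. Set $u(0)=0$.

**Step 2: the feedback.** Choose a plane $\Pi$ and $\gamma_0,\gamma_1\in\Gamma$ that are not proportional on $\mathbb S^\circ(\Pi)$. Let $I$ be the component of $J$ that contains the spectrum of $X_0$. Let $\mathcal O$ be the open convex set of symmetric matrices with spectrum in $I$. Choose $x_*\in\mathcal O$ with a double eigenvalue whose eigenspace is $\Pi$, and use Section 3 with $k=2$.

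By (5), the forms $a(x_*,\gamma_0)$ and $a(x_*,\gamma_1)$ are not proportional. Put $\bar\gamma=(\gamma_0+\gamma_1)/2$. Choose linear coordinates on $\mathbb S_2^\circ\cong\mathbb R^2$ in which
$$a(x_*,\bar\gamma)=\mathrm{Id},\qquad a(x_*,\gamma_1)=\operatorname{diag}(1+p_1,1+p_2),\qquad p_1\ne p_2 .$$
For $|\ell|\le1$, the form $\bar\gamma+\ell(\gamma_1-\bar\gamma)$ belongs to $\Gamma$ and gives $\operatorname{diag}(1+\ell p_1,1+\ell p_2)$. This matrix is proportional to $\operatorname{diag}(1+s,1-s)$, where
$$s=\frac{\ell(p_1-p_2)}{2+\ell(p_1+p_2)} .$$
The map $\ell\mapsto s$ is a local diffeomorphism at $0$. So for small $|s|$ there is a smooth curve $\gamma^{(s)}\in\Gamma$ with
$$a(x_*,\gamma^{(s)})=\kappa(s)\operatorname{diag}(1+s,1-s),\qquad\kappa(s)\ge\tfrac12 .$$

Let $(r,\theta)$ be the polar coordinates of $Z(x)$. Fix a small $\varepsilon>0$, and on $\{Z\neq0\}$ use the feedback $\gamma(x)=\gamma^{(\varepsilon\cos2\theta)}$. Let $\mathcal L$ be the generator of (1) under this feedback. By Lemma 8, as $x\to x_*$,
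$$\mathcal L(u\circ Z)=\tfrac12\kappa(\varepsilon\cos2\theta)\,(L_\varepsilon u)(Z)+o(r^{\nu-2})+O(r^{\nu-1}).$$
By (9) this tends to $-\infty$, while $\mathcal L|x-x_*|^2$ stays bounded. Hence there is a closed ball $\{|x-x_*|\le\varrho\}\subset O\cap\mathcal O$ on which
$$\Psi(x)=u(Z(x))+|x-x_*|^2\quad\text{satisfies}\quad\mathcal L\Psi\le-1\ \text{ wherever }Z\ne0 .$$

**Step 3: hitting from nearby points.** On this ball the controlled equation has bounded coefficients, which are locally Lipschitz off $\{Z=0\}$. Here we use that a Lipschitz scalar function acts as a Lipschitz map on symmetric matrices in the Frobenius norm. The equation therefore has a strong solution, continuous up to and including the first time $\zeta$ at which $Z=0$, or $|X-x_*|=\varrho$, or the elapsed time equals $T/2$.

Start at $x$. Apply Itô's formula, stopping also when $|Z|\le1/n$, and let $n\to\infty$. This gives $\mathbb E[\Psi(X_\zeta)+\zeta]\le\Psi(x)$. Therefore
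$$P(Z(X_\zeta)\ne0)\le\frac{\Psi(x)}{\min(\varrho^2,T/2)} .$$
Since $\Psi(x_*)=0$, there is $\delta\in(0,\varrho)$ such that the right side is at most $\frac12$ for $|x-x_*|<\delta$.

**Step 4: reaching those points.** On $[0,T/2]$ use the constant covariance $\bar\gamma$. For $x\in\mathcal O$ the matrices $g(x)$ and $h(x)$ are invertible, so the diffusion is locally uniformly elliptic on $\mathcal O$.

By the support theorem [10, §I.8], such a diffusion follows any given continuous path in $\mathcal O$ from its starting point, to any given accuracy, with positive probability. Apply this to the segment from $X_0$ to $x_*$. With positive probability, $X$ stays in a fixed compact subset of $\mathcal O$ and $|X_{T/2}-x_*|<\delta$.

On this event, switch to the feedback until the time $\zeta$ of Step 3. Use $\bar\gamma$ at all other times. The law of $B=\int\gamma_t^{1/2}dW_t$ belongs to $\mathcal P$. The coefficients of (1) are locally Lipschitz on $\mathcal O$. By pathwise uniqueness, the given solution agrees with the constructed one as long as it stays in a compact subset of $\mathcal O$. So with positive probability it has a double eigenvalue in $J$ at some time in $[T/2,T]$.

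**Step 5: the Dyson case.** Here the first stage is Gaussian. So for $T=1$ the success probability is at least some $p_0>0$, uniformly over $|X_0|\le1$. The matrices with a multiple eigenvalue form a cone. By Brownian scaling, from any point of norm at most $n$ there is a strategy of duration $n^2$ that succeeds with probability at least $p_0$.

Repeat these strategies, each time taking $n$ to be the least positive integer that is at least the current norm. The first $j$ attempts all fail with probability at most $(1-p_0)^j$. So a collision occurs almost surely. ∎

### Proof of Corollary 3

While $X$ is positive definite, the drift of $\log\det X$ is
$$\alpha\gamma_t(E_{11})\operatorname{tr}X^{-1}-\tfrac12\,\mathbb E_\xi\big|\xi X^{-1/2}+X^{-1/2}\xi^\top\big|^2,$$
where $\xi$ is a centered Gaussian matrix with covariance $\gamma_t$. For the covariance $|\cdot|^2$, the expectation equals $2(N+1)\operatorname{tr}X^{-1}$. In general it is at most $\|\gamma_t\|$ times this. The drift is therefore nonnegative.

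Apply Lemma 7 to $V=\det X$, stopped at time $n$ or when $|X|\ge n$, and let $n\to\infty$. It shows that $X$ stays positive definite. The spectrum thus stays in $(0,\infty)\subset J$, and Theorem 1(a) and (b) apply. ∎

## 6. High-dimensional limits

We follow the resolvent along characteristics, as in [11], with a vector spectral parameter, as in [12]. The new difficulty is that the characteristic ending at a prescribed $z$ depends on the future of $v$, so it is not adapted. We therefore run characteristics forward from all points of a deterministic net. The net has $e^{O(N\log N)}$ points, while the martingale errors concentrate at speed $N^2$.

### Proof of Theorem 4

Constants depend only on $K$ and $T$. For vectors put $\|e\|_1=\frac1N\sum|e_i|$. For matrices, $\|\cdot\|$ is the operator norm and $\circ$ the entrywise product.

If $x\in\mathbb S_N$ and $\min_i\operatorname{Im}\zeta_i\ge\eta>0$, then $(x-\operatorname{diag}\zeta)^{-1}$ has norm at most $1/\eta$, and its diagonal entries have positive imaginary part. On this region it is $\eta^{-2}$-Lipschitz in $\zeta$ for the sup norm. Let $F(\zeta)\in\mathbb C^N$ be the diagonal of $(X_0-\operatorname{diag}\zeta)^{-1}$, and let
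$$\mathcal Z=\{\zeta\in\mathbb C^N:\ \operatorname{Im}\zeta_i\ge1,\ |\zeta_i|\le3+KT\text{ for all }i\}.$$

**Step 1: one characteristic.** Fix a deterministic $\zeta\in\mathcal Z$. The process $\zeta(t)=\zeta-S_tF(\zeta)$ is adapted. Stop it at $\tau_\zeta=T\wedge\inf\{t:\min_i\operatorname{Im}\zeta_i(t)\le\frac12\}$. Put
$$R_t=(X_t-\operatorname{diag}\zeta(t))^{-1},\qquad e_i(t)=(R_t)_{ii}-F_i(\zeta).$$
Then $R_t^\top=R_t$, $\|R_t\|\le2$ and $e(0)=0$. The covariance assumption gives
$$(dM\,R\,dM)_{kl}=\Big(\delta_{kl}\sum_jv_{kj}R_{jj}+v_{kl}R_{kl}\Big)dt .$$
Since $d\zeta(t)=-vF(\zeta)\,dt$, Itô's formula yields
$$dR=-R\,dM\,R+R\operatorname{diag}(ve)R\,dt+R\,(v\circ R)\,R\,dt .$$
We have $\|ve\|_\infty\le K\|e\|_1$. Bounding the operator norm by the Frobenius norm gives $\|v\circ R\|\le 2KN^{-1/2}$. Let $n(t)$ be the diagonal of $\int_0^tR\,dM\,R$. For $t\le\tau_\zeta$,
$$\|e(t)\|_1\le\|n(t)\|_1+4K\int_0^t\|e(u)\|_1\,du+8KTN^{-1/2}.\tag{10}$$

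The norm $\|n(t)\|_1$ is at most the maximum of the $4^N$ real martingales
$$\frac1N\operatorname{Re}\int_0^t\operatorname{tr}\big(R\operatorname{diag}(\omega)R\,dM\big),\qquad\omega\in\{\pm1\pm i\}^N .$$
The squared Frobenius norm of $R\operatorname{diag}(\omega)R$ is at most $32N$. So each martingale has rate at most $N^{-2}\cdot\frac{2K}N\cdot32N=64K/N^2$. The exponential martingale inequality gives
$$P\Big(\sup_{t\le\tau_\zeta}\|n(t)\|_1>x\Big)\le4^N\exp\Big(-\frac{N^2x^2}{128KT}\Big).\tag{11}$$

**Step 2: a net.** Take a net of $\mathcal Z$ in the sup norm, with mesh $\delta=1/(2N(1+KT))$ and at most $(CN)^{2N}$ points. Use (11) with $x=C_1\sqrt{\log N/N}$ and $C_1$ large, take a union bound, and apply Gronwall's lemma to (10). With probability at least $1-e^{-N}$,
$$\sup_{t\le\tau_\zeta}\|e(t)\|_1\le C\sqrt{\log N/N}\qquad\text{for every net point }\zeta.\tag{12}$$

**Step 3: a pathwise choice.** Fix a path on which (12) holds, a time $t\le T$, and $z$ with $|z-2i|\le1$. Let $m$ solve (2) with $(A,S)=(X_0,S_t)$, and put $\zeta^*=z\mathbf 1+S_tm$. Then $\operatorname{Im}\zeta^*_i\ge1$, $m=F(\zeta^*)$ and $\|m\|_\infty\le1$. In particular $\zeta^*\in\mathcal Z$.

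For $u\le t$, the matrix $S_t-S_u$ has nonnegative entries. So all coordinates of
$$\zeta^*(u):=\zeta^*-S_uF(\zeta^*)=z\mathbf 1+(S_t-S_u)m$$
have imaginary part at least $1$. Also $\zeta^*(t)=z\mathbf 1$. A net point $\zeta$ within $\delta$ of $\zeta^*$ satisfies
$$\|\zeta(u)-\zeta^*(u)\|_\infty\le(1+KT)\delta=\frac1{2N}\qquad(u\le t).$$
Hence $\tau_\zeta\ge t$, $\|R_t-(X_t-z)^{-1}\|\le2/N$ and $\|F(\zeta)-m\|_\infty\le\delta$. By (12),
$$\Big|\frac1N\operatorname{tr}(X_t-z)^{-1}-\frac1N\sum_im_i\Big|\le C\sqrt{\log N/N},$$
uniformly in $t$ and $z$. ∎

### Proof of Corollary 5

The measures in $\mathcal R_t$ are supported in $[-2\overline\sigma\sqrt t,2\overline\sigma\sqrt t]$, so $\mathcal R_t$ is compact. Under every $P\in\mathcal P$ we have $\rho[0,S_t]\in\mathcal R_t$. By Theorem 4, $\mathsf d(L_N(t),\mathcal R_t)\to0$ in capacity. This gives the upper bound.

For the lower bound, fix an admissible $S\in\mathbb S_n$ and put $k=\lfloor N/n\rfloor$. Divide the first $nk$ indices into $n$ blocks of size $k$. Give $B^{ab}$ the constant rate $nS_{ij}/t$ when $a$ is in block $i$ and $b$ is in block $j$. Give the remaining entries the rate $\overline\sigma^2$.

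The upper left $nk\times nk$ corner of $X_t$, multiplied by $\sqrt{N/(nk)}$, has the block-constant profile $S_{ij}/k$. The solution of (2) for this profile is the solution for $S$ with each coordinate repeated $k$ times. By Theorem 4, the spectral measure of the corner converges in probability to $\rho[0,S]$. Fewer than $n$ rows and columns were removed, so by Cauchy interlacing $L_N(t)$ has the same limit. Thus $\liminf\hat{\mathbb E}[\Phi(L_N(t))]\ge\Phi(\rho[0,S])$. Taking the supremum over $S$ gives the lower bound.

Finally, let $r_i=\sum_jS_{ij}$. Expanding (2) at $z=\infty$ gives
$$m_i=-z^{-1}-r_iz^{-3}-\big(r_i^2+(Sr)_i\big)z^{-5}+O(z^{-7}).$$
So $\rho[0,S]$ is centered, with second moment $\frac1n\sum r_i$ and fourth moment $\frac2n\sum r_i^2$. For a centered semicircle law, the fourth moment is twice the square of the second. This forces all $r_i$ to be equal. If $\underline\sigma<\overline\sigma$, there are admissible $S$ with unequal row sums. ∎
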